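# Complete complementary relations of entanglement, coherence, steering and Bell nonlocality in three-qubit states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which amounts of tripartite negativity, first-order coherence, steering inequality violation and CHSH violation an arbitrary three-qubit state can reach at the same time. The answer is a single inequality that contains the three upper bounds of Dong *et al.* as limiting cases. We then resolve the resources qubit by qubit and pair by pair. For every mixed state, one pure state is at least as good in all three bipartite negativities, all three local coherences and all three pairwise steering violations. This gives every trade-off among these nine quantities. We also extend the CHSH relation, sharply, to all correlation Bell inequalities with spin measurements. Finally, we show that the negativity of a mixed state can exceed the geometric mean of bipartite concurrences, contrary to an earlier claim, and we give a valid replacement.

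## I. INTRODUCTION

Entanglement, coherence, steering and Bell nonlocality support different quantum tasks, but they compete within one system. A qubit that is strongly entangled with its partners is weakly polarized, and a pair that strongly violates a Bell inequality has little entanglement with a third party. Complementary relations make this competition quantitative.

Svozilík *et al.* related first-order coherence to the correlations of two qubits [2]. For three qubits, Pandya *et al.* bounded the pairwise CHSH violation by the tripartite entanglement [3]. Relations of the same kind for steering and coherence followed in Refs. [4–6]. More recent work describes the two-body correlation strengths [7] and the compatible invariants [8] of pure states, and the trade-off between internal and external entanglement [9]. The closest work is that of Dong *et al.* [1], who stated for arbitrary three-qubit states that

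$$
\mathcal N^2+\mathcal D^2\le1,\qquad 2\mathcal N^6+\mathcal S\le2,\qquad \mathcal N^6+\mathcal B\le1 .\tag{1}
$$

Here $\mathcal N$ is the tripartite negativity, $\mathcal D$ is the first-order coherence, and $\mathcal S$ and $\mathcal B$ are the largest pairwise steering and CHSH violations.

Each relation in Eq. (1) is tight, but each involves only two resources. They concern only the best pair of qubits and two particular tests. Moreover, their proofs for mixed states assume that $\mathcal N$ is convex, which is false.

In this paper, we remove these limitations. Theorem 2 is a necessary and sufficient condition for reaching given levels of all four resources, and it implies Eq. (1) by a valid argument. Theorem 3 solves the corresponding problem for nine quantities attached to the individual qubits and pairs. Theorem 4 covers correlation inequalities with any number of settings.

Section II collects the definitions and two lemmas. Section III compares the negativity with the geometric mean of bipartite concurrences (GBC). Sections IV, V and VI contain Theorems 2, 3 and 4, and Sec. VII concludes.

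## II. PRELIMINARIES

Throughout, $\{I,J,K\}=\{A,B,C\}$.

### A. Negativity and GBC

The bipartite negativity $\mathcal N_{I|JK}=\|\rho^{T_I}\|_1-1$ lies in $[0,1]$ and is convex in $\rho$ [10]. The tripartite negativity is [11]

$$
\mathcal N=(\mathcal N_{A|BC}\,\mathcal N_{B|AC}\,\mathcal N_{C|AB})^{1/3}.\tag{2}
$$

The GBC $\mathcal G$ [12] equals $\mathcal N$ on pure three-qubit states [1]. On a mixed state it is the infimum of the average of $\mathcal G$ over all pure-state decompositions.

### B. First-order coherence

The coherence $\mathcal D_I=\sqrt{2\operatorname{Tr}\rho_I^2-1}$ of qubit $I$ is the length of its Bloch vector, so it is convex. For the whole system [2],

$$
\mathcal D^2=(\mathcal D_A^2+\mathcal D_B^2+\mathcal D_C^2)/3 .\tag{3}
$$

### C. Steering and Bell-inequality violation

Let $T_{JK}$ be the matrix with entries $\operatorname{Tr}[\rho_{JK}\,\sigma_i\otimes\sigma_j]$, and let $t_1\ge t_2\ge t_3\ge0$ be its singular values. The violations of the three-setting linear steering inequality [13,14] and of the CHSH inequality [15] are

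$$
\mathcal S_{JK}=t_1^2+t_2^2+t_3^2-1,\qquad \mathcal B_{JK}=\max\{0,\,t_1^2+t_2^2-1\}.\tag{4}
$$

Their maxima over the three pairs are $\mathcal S$ and $\mathcal B$. Note that $\mathcal S_{JK}\ge-1$, and that $\mathcal S_{JK}$ is convex because $1+\mathcal S_{JK}$ is the squared Frobenius norm of $T_{JK}$.

*Lemma 1.* Every two-qubit state satisfies $2\mathcal B_{JK}\le\max\{0,\mathcal S_{JK}\}$.

*Proof:* Local unitaries bring $T_{JK}$ to $\operatorname{diag}(t_1,t_2,\pm t_3)$. The singlet has nonnegative weight, so $t_1+t_2\pm t_3\le1$ [16], and hence $t_2-t_3\le1-t_1$. Also $t_2+t_3\le1+t_1$. Multiplying gives $t_1^2+t_2^2-1\le t_3^2$, so $\mathcal S_{JK}\ge2(t_1^2+t_2^2-1)$. ∎

For marginals of pure three-qubit states, this bound is already contained in Ref. [1].

### D. Pure states and boundary states

Let a pure state have Bloch lengths $(a,b,c)$. The Schmidt decomposition gives [1]

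$$
\mathcal N_{A|BC}^2=1-a^2,\qquad \mathcal D_A=a,\qquad \mathcal S_{BC}=2a^2-b^2-c^2,\tag{5}
$$

and likewise for the other labels. By the theorem of Higuchi, Sudbery and Szulc [17], a triple in $[0,1]^3$ belongs to a pure state if and only if

$$
a+b\le1+c,\qquad a+c\le1+b,\qquad b+c\le1+a .\tag{6}
$$

We call such a triple *admissible*. It is realized by

$$
\tfrac12\Big(\sqrt{1+a+b+c}\,|000\rangle+\sqrt{1+a-b-c}\,|011\rangle+\sqrt{1-a+b-c}\,|101\rangle+\sqrt{1-a-b+c}\,|110\rangle\Big).\tag{7}
$$

We also use the slice states [18]. For $u,t\ge0$ with $u^2+t^2\le1$, choose $\theta$ with $t=\sqrt{1-u^2}\cos\theta$ and put

$$
|\psi_{u,t}\rangle=\sqrt{\tfrac{1+u}{2}}\,|000\rangle+\sqrt{\tfrac{1-u}{2}}\,|11\rangle\big(\cos\theta|0\rangle+\sin\theta|1\rangle\big).\tag{8}
$$

The Bloch lengths are $(u,u,\sqrt{u^2+t^2})$, and $T_{AB}=\operatorname{diag}(t,-t,1)$. Therefore

$$
\mathcal N^6=\mathcal G^6=(1-u^2)^2(1-u^2-t^2),\quad \mathcal D^2=u^2+\tfrac{t^2}{3},\quad \mathcal S=2t^2,\quad \mathcal B=t^2 .\tag{9}
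$$

Up to local unitaries and relabeling, the edges $t=0$ and $u=0$ are the two boundary families $|\psi\rangle_\alpha$ and $|\psi\rangle_m$ of Ref. [1].

### E. The mean point of a decomposition

Given a decomposition of $\rho$ into pure states, write $\mathbb E$ for the average over its members. Its *mean point* is $(\bar x,\bar y,\bar z)=(\mathbb E a^2,\mathbb E b^2,\mathbb E c^2)$.

*Lemma 2.* For every decomposition of $\rho$,

$$
\mathcal N_{A|BC}^2\le1-\bar x,\qquad \mathcal D_A^2\le\bar x,\qquad \mathcal S_{BC}\le2\bar x-\bar y-\bar z,\tag{10}
$$

and likewise for the other labels. Moreover,

$$
\max\{\mathcal N,\mathcal G\}^6\le(1-\bar x)(1-\bar y)(1-\bar z).\tag{11}
$$

*Proof:* Convexity and Eq. (5) give $\mathcal N_{A|BC}\le\mathbb E\sqrt{1-a^2}\le\sqrt{1-\bar x}$ and $\mathcal D_A\le\mathbb E a\le\sqrt{\bar x}$, as well as the bound on $\mathcal S_{BC}$. Multiplying the three negativity bounds gives Eq. (11) for $\mathcal N$. For the GBC we have $\mathcal G\le\mathbb E\,[(1-a^2)(1-b^2)(1-c^2)]^{1/6}$, and Hölder's inequality gives Eq. (11). ∎

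## III. NEGATIVITY VERSUS THE GBC

Theorem 1 of Ref. [1], repeated in the review [19], states that $\mathcal N\le\mathcal G$ for mixed states. It has to be corrected.

*Theorem 1.* There is a three-qubit state with $\mathcal G=0$ and $\mathcal N=\sqrt2/3$. In particular, $\mathcal N$ is not convex. For every three-qubit state,

$$
\mathcal G\ge\mathcal N_{A|BC}+\mathcal N_{B|AC}+\mathcal N_{C|AB}-2\ge3\mathcal N-2 .\tag{12}
$$

*Proof:* Let $\rho$ be the equal mixture of the three states $|0\rangle_I\otimes(|01\rangle+|10\rangle)_{JK}/\sqrt2$. Each has $\mathcal N=\mathcal G=0$, so $\mathcal G(\rho)=0$. On the span of $|100\rangle,|010\rangle,|001\rangle$, the diagonal entries of $\rho$ are $1/3$ and the other entries are $1/6$.

The only block of $\rho^{T_A}$ that is not positive acts on $|000\rangle,|110\rangle,|101\rangle$. It has zero diagonal and couples $|000\rangle$ to the other two vectors with strength $1/6$. Its eigenvalues are $0$ and $\pm\sqrt2/6$. By symmetry, all three negativities equal $\sqrt2/3$.

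The geometric mean of three numbers in $[0,1]$ is at least their minimum, hence at least their sum minus 2. This proves the first inequality in Eq. (12) for pure states. Averaging over a decomposition and using the convexity of each $\mathcal N_{I|JK}$ extends it to mixed states. The second is the arithmetic–geometric mean inequality. ∎

That such mixtures of Bell pairs are entangled across every cut is well known [20]. Below, Lemma 2 takes the place of the convexity of $\mathcal N$.

## IV. NEGATIVITY VERSUS COHERENCE, STEERING AND BELL-INEQUALITY VIOLATION

Define

$$
F(\delta,\sigma)=\Big(1-\delta-\frac\sigma3\Big)\Big(1-\delta+\frac\sigma6\Big)^2 .
$$

*Theorem 2.* For an arbitrary three-qubit state, put $\sigma=\max\{0,\mathcal S\}$ and $\delta=\max\{\mathcal D^2,\sigma/6\}$. Then

$$
2\mathcal B\le\sigma,\qquad \mathcal N^6\le F(\delta,\sigma).\tag{13}
$$

These relations are complete. Given $\nu,d,\beta\in[0,1]$ and $s\in[0,2]$, put $\sigma'=\max\{s,2\beta\}$ and $\delta'=\max\{d^2,\sigma'/6\}$. A state with

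$$
\mathcal N\ge\nu,\qquad \mathcal D\ge d,\qquad \mathcal S\ge s,\qquad \mathcal B\ge\beta
$$

exists if and only if $\nu^6\le F(\delta',\sigma')$. Both statements also hold with $\mathcal G$ in place of $\mathcal N$.

*Proof:* The first inequality is Lemma 1. For the second, take any decomposition and label the qubits so that $\bar z$ is the largest coordinate of the mean point. Put $u^2=(\bar x+\bar y)/2$ and $t^2=\bar z-u^2\ge0$. Lemma 2 and the arithmetic–geometric mean inequality give

$$
\sigma\le2t^2,\qquad \delta\le u^2+\frac{t^2}3,\qquad \max\{\mathcal N,\mathcal G\}^6\le(1-u^2)^2(1-u^2-t^2)=F\Big(u^2+\frac{t^2}3,\,2t^2\Big).
$$

The last argument of $F$ lies in the triangle $\delta,\sigma\ge0$, $\delta+\sigma/3\le1$, because $u^2+t^2=\bar z\le1$. On this triangle $F$ decreases with $\delta$, and

$$
\partial_\sigma F=-\frac\sigma6\Big(1-\delta+\frac\sigma6\Big)\le0 .
$$

This proves Eq. (13). A state that meets the four thresholds has $\sigma\ge\sigma'$ and $\delta\ge\delta'$, so the same monotonicity gives $\nu^6\le F(\delta',\sigma')$.

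Conversely, suppose that $\nu^6\le F(\delta',\sigma')$. The squared factor of $F$ is positive unless $(\delta',\sigma')=(1,0)$, so $\delta'+\sigma'/3\le1$. Take $|\psi_{u,t}\rangle$ with $t^2=\sigma'/2$ and $u^2=\delta'-\sigma'/6$. By Eq. (9), it has $\mathcal D^2=\delta'$, $\mathcal S=2\mathcal B=\sigma'$ and $\mathcal N^6=\mathcal G^6=F(\delta',\sigma')$. ∎

The three relations in Eq. (1) follow from $F(\delta,\sigma)\le F(\mathcal D^2,0)=(1-\mathcal D^2)^3$ and $F(\delta,\sigma)\le F(\sigma/6,\sigma)=1-\sigma/2$. Equation (13) is strictly stronger than all three together whenever $\mathcal S>0$ and $\mathcal D^2>\mathcal S/6$. For example, at $\mathcal D^2=1/2$ and $\mathcal S=3/2$, Eq. (1) allows $\mathcal N=1/\sqrt2$, whereas Eq. (13) forces $\mathcal N=0$.

## V. BIPARTITE NEGATIVITIES VERSUS LOCAL COHERENCES AND PAIRWISE STEERING

The quantities $\mathcal N$, $\mathcal D$ and $\mathcal S$ do not record where the resources are located. This matters because two pairs can violate the steering inequality at once [4]. We now treat each qubit and each pair separately.

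*Theorem 3.* For every three-qubit state $\rho$ there is a pure state $\psi$ such that $\mathcal G(\psi)\ge\mathcal G(\rho)$ and, for all three choices of $I$,

$$
\mathcal N_{I|JK}(\psi)\ge\mathcal N_{I|JK}(\rho),\qquad \mathcal D_I(\psi)\ge\mathcal D_I(\rho),\qquad \mathcal S_{JK}(\psi)\ge\mathcal S_{JK}(\rho).\tag{14}
$$

Lemma 2 alone does not prove this, since a mean point need not belong to a pure state. For instance, the admissible triples $(1,0,0)$ and $(0,1,0)$, with equal weights, give the mean point $(\frac12,\frac12,0)$, whose square roots violate Eq. (6). We must therefore choose both the decomposition and the pure state.

*Proof:* Put $d_I=\mathcal D_I(\rho)$ and $s_I=\mathcal S_{JK}(\rho)$. Let $L$ be the set of $(x,y,z)\in[0,1]^3$ that satisfy

$$
x\ge d_A^2,\qquad 2x\ge y+z+s_A,\tag{15a}
$$

$$
y\ge d_B^2,\qquad 2y\ge x+z+s_B,\tag{15b}
$$

$$
z\ge d_C^2,\qquad 2z\ge x+y+s_C.\tag{15c}
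$$

By Lemma 2, every mean point of $\rho$ lies in $L$. It suffices to find a point of $L$ that has admissible square roots and lies coordinatewise below some mean point. By Eqs. (5), (10) and (11), a pure state with these Bloch lengths then has all the required properties.

*Step 1: the least point.* Each constraint bounds one coordinate from below by a nondecreasing function of the others. Hence $L$ is closed under coordinatewise minima. Being compact and nonempty, it has a least point $(x_0,y_0,z_0)$, which lies below every mean point. If its square roots are admissible, we are done. Otherwise, label the qubits so that

$$
\sqrt{x_0}+\sqrt{y_0}>1+\sqrt{z_0}.\tag{16}
$$

*Step 2: a path in $L$.* For fixed $z\ge0$, Eqs. (15a) and (15b) have solutions $(x,y)\in\mathbb R^2$, for example any large $x=y$. By the argument of Step 1 there is a least solution $(x(z),y(z))$.

A solution at $z+\epsilon$, with $\epsilon>0$, is also a solution at $z$. A solution $(x,y)$ at $z$ gives the solution $(x+\epsilon,y+\epsilon)$ at $z+\epsilon$. Thus $x(z)$ and $y(z)$ are nondecreasing and 1-Lipschitz, and $2z-x(z)-y(z)$ is nondecreasing. Lowering $x$ and $y$ preserves Eq. (15c), so $x(z_0)=x_0$ and $y(z_0)=y_0$.

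For any mean point we have $x(\bar z)\le\bar x$ and $y(\bar z)\le\bar y$. It follows that, for $z_0\le z\le\bar z$, the point $(x(z),y(z),z)$ lies in $L$ and below the mean point. We will find a decomposition for which

$$
\sqrt{x(\bar z)}+\sqrt{y(\bar z)}\le1+\sqrt{\bar z}.\tag{17}
$$

Then Eq. (16) and continuity give a point on the path with $\sqrt x+\sqrt y=1+\sqrt z$. Since $x,y\le1$, this equality forces $z\le\min\{x,y\}$. The other two inequalities in Eq. (6) follow, and the theorem is proved.

*Step 3: the decomposition.* We use a standard rank-reduction argument; compare Ref. [21]. With the correlation matrices of $\rho$, define

$$
W_1=\sum_{ij}(T_{BC})_{ij}\,\sigma_i^B\sigma_j^C,\qquad W_2=\sum_{ij}(T_{AC})_{ij}\,\sigma_i^A\sigma_j^C .
$$

The states that give $W_1$ and $W_2$ the same expectation values as $\rho$ form a compact convex set. Consider a state of rank at least two in this set. The traceless Hermitian operators on its support form a space of dimension at least three, so a nonzero one is orthogonal to both $W_1$ and $W_2$. Adding and subtracting a small multiple of it shows that the state is not extreme. Hence $\rho$ is a finite mixture of pure states from this set.

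By the Cauchy–Schwarz inequality for the Frobenius inner product, every member of this decomposition has $\mathcal S_{BC}\ge s_A$ and $\mathcal S_{AC}\ge s_B$. Its Bloch lengths therefore obey

$$
a+b\le1+c,\qquad 2a^2\ge b^2+c^2+s_A,\qquad 2b^2\ge a^2+c^2+s_B .\tag{18}
$$

Put $\gamma=\sqrt{\bar z}$. We also have $\mathbb E c\le\gamma$, $d_A\le\mathbb E a$ and $d_B\le\mathbb E b$.

*Step 4: proof of Eq. (17).* Write $x=x(\bar z)$ and $y=y(\bar z)$. One of the two constraints in Eq. (15a) is an equality, since otherwise $x$ could be lowered. The same holds for Eq. (15b). Up to exchanging $A$ and $B$, there are three cases.

(i) Suppose that $x=d_A^2$ and $y=d_B^2$. Then $d_A+d_B\le\mathbb E(a+b)\le1+\gamma$.

(ii) Suppose that $x=d_A^2$ and $2y=d_A^2+\gamma^2+s_B$. Put $R(c)=\sqrt{2+s_B+4c+3c^2}$. Expanding both sides shows that

$$
2(1+c-a)^2-a^2-c^2-s_B=(2+2c-a)^2-R(c)^2 .\tag{19}
$$

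By Eq. (18), the left side is nonnegative for every member. Hence every member has $a\le h(c^2)$, where $h(z)=2+2\sqrt z-R(\sqrt z)$.

We claim that $h$ is concave. Differentiating twice at $z=c^2>0$ gives

$$
4c^3R^3\,h''=c(2+3c)^2-2R^2(R-1).
$$

Let $k=(1+c)(1+3c)$. Since $s_B\ge-1$, we have $R\ge\sqrt k\ge1$. Also $\sqrt k\le1+2c$. Therefore

$$
2R^2(R-1)\ge\frac{2k(k-1)}{\sqrt k+1}\ge c(1+3c)(4+3c)\ge c(2+3c)^2 ,
$$

which proves the claim.

Jensen's inequality now gives $d_A\le\mathbb E a\le h(\gamma^2)$. Applying Eq. (19) with $(a,c)=(d_A,\gamma)$ yields $y\le(1+\gamma-d_A)^2$, which is Eq. (17).

(iii) Suppose that both steering constraints are equalities. Then $x=\gamma^2+p$ and $y=\gamma^2+q$, where $p=(2s_A+s_B)/3$ and $q=(s_A+2s_B)/3$. If $p\le0$ or $q\le0$, one of $\sqrt x,\sqrt y$ is at most $\gamma$ and the other is at most 1, so Eq. (17) holds. Otherwise the function

$$
g(c)=\sqrt{c^2+p}+\sqrt{c^2+q}-c
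$$

is convex. By Eq. (18), every member has $a^2\ge c^2+p$ and $b^2\ge c^2+q$, and so $g(c)\le a+b-c\le1$. The number $\gamma$ lies between the smallest and the largest value of $c$ among the members. Hence $g(\gamma)\le1$, which is Eq. (17). ∎

Theorem 3 reduces every trade-off among the nine quantities to a question about three real numbers.

*Corollary 1.* Fix thresholds $d_I\in[0,1]$ and $s_I\in[-1,2]$. A state with $\mathcal D_I\ge d_I$ and $\mathcal S_{JK}\ge s_I$ for all $I$ exists if and only if the squares of some admissible triple satisfy Eqs. (15a)–(15c). In that case there is a least such triple $(a_*,b_*,c_*)$. Over all pure and mixed states that meet the thresholds, the largest bipartite negativities are

$$
\mathcal N_{A|BC}=\sqrt{1-a_*^2},\qquad \mathcal N_{B|AC}=\sqrt{1-b_*^2},\qquad \mathcal N_{C|AB}=\sqrt{1-c_*^2}.
$$

The state (7) with this triple attains all three, and it also maximizes $\mathcal N$ and $\mathcal G$.

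*Proof:* Theorem 3 reduces the problem to pure states. Like Eqs. (15a)–(15c), each inequality in Eq. (6) bounds one coordinate from below by a nondecreasing function of the others. The feasible triples are thus closed under coordinatewise minima and have a least element. Now apply Eq. (5). ∎

As an application, we find the price of steering in two pairs at once.

*Corollary 2.* Let $s>0$ and $d\in[0,1]$. A state with $\mathcal S_{AC},\mathcal S_{BC}\ge s$ and $\mathcal D_C\ge d$ exists if and only if $s\le1/3$ and $d\le c_+$, where

$$
c_\pm=\frac{1\pm2\sqrt{1-3s}}{3}.
$$

With $c_*=\max\{d,c_-\}$, every such state obeys the tight bounds

$$
\mathcal N_{C|AB}^2\le1-c_*^2,\qquad \mathcal N^6\le(1-c_*^2)(1-c_*^2-s)^2 .\tag{20}
$$

*Proof:* The thresholds are symmetric in $A$ and $B$, so the least triple has $a=b$. The remaining conditions are $c\ge d$ and $c^2+s\le a^2\le(1+c)^2/4$. They are solvable precisely when $c\ge d$ and $3c^2-2c+4s-1\le0$. The roots of this quadratic are $c_\pm$, so the least solution is $c=c_*$, $a^2=c_*^2+s$. ∎

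For $d=0$ and $s\le1/4$, the bound is $\mathcal N^3\le1-s$, and the shared qubit can be maximally entangled with the other two. For $s>1/4$ it cannot. At $s=1/3$, the bound is $\mathcal N^6\le200/729$, whereas Eq. (1) gives only $\mathcal N^6\le5/6$.

## VI. NEGATIVITY VERSUS ARBITRARY CORRELATION INEQUALITIES

For a correlation Bell inequality with real coefficients $\Gamma_{ij}$, the largest value under spin measurements is

$$
\Phi(T)=\max\sum_{ij}\Gamma_{ij}\,\hat a_i^{\mathsf T}T\,\hat b_j ,
$$

where the maximum is over unit vectors. This function is convex and invariant under $T\mapsto O_1TO_2$ for $O_1,O_2\in O(3)$. The same is true for a linear steering inequality built from spin correlations, once the untrusted measurements and the trusted frame are optimized.

*Theorem 4.* Let $\Phi$ be any convex function with this invariance. For every three-qubit state and every pair $JK$,

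$$
\Phi(T_{JK})\le\Phi\big(\operatorname{diag}(1,t,t)\big),\qquad t=\sqrt{1-\mathcal N^6}.\tag{21}
$$

For each value of $\mathcal N$, the pair $AB$ of $|\psi_{0,t}\rangle$ attains equality for all $\Phi$ at once. The bound also holds with $\mathcal N^6$ replaced by $\mathcal G^6$ or by $\mathcal N_{I|JK}^2$.

*Proof:* Take $JK=AB$ and start with a pure state. Local unitaries bring $T_{AB}$ to $\operatorname{diag}(t_1,-t_2,\pm t_3)$. Let $f$ be the weight of $(|00\rangle+|11\rangle)/\sqrt2$ in $\rho_{AB}$. The largest eigenvalue of $\rho_{AB}$ is $(1+c)/2$, so $f\le(1+c)/2$.

Expanding in the Bell basis gives $t_1+t_2=\langle\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2\rangle\le2f$. For the upper sign, $t_1+t_2+t_3=4f-1$. For the lower sign, this sum is the expectation of $\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2-\sigma_3\otimes\sigma_3$, whose largest eigenvalue is 1. Thus

$$
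t_1\le1,\qquad t_1+t_2\le1+c,\qquad t_1+t_2+t_3\le1+2c .\tag{22}
$$

The left sides are norms of $T_{AB}$. For a mixed state, Eq. (22) therefore holds with $c$ replaced by $\mathbb E c\le\sqrt{\bar z}$. By Lemma 2, $\sqrt{\bar z}\le t$ for each of the three choices of $t$. Hence $(t_1,t_2,t_3)$ is weakly majorized by $(1,t,t)$.

A nonnegative vector that is weakly majorized by another is a convex combination of signed permutations of the latter [22]. Convexity and invariance of $\Phi$ now give Eq. (21). The equality case follows from Eqs. (8) and (9). ∎

The use of the spectrum here follows Verstraete and Wolf, who showed that Bell-diagonal states maximize the CHSH value at a fixed spectrum [23]. The last two relations in Eq. (1) are two instances of Theorem 4.

A further instance is the steering inequality with infinitely many settings [24], which reads $Q=2\int\|T\hat n\|\,d\hat n\le1$ for the normalized measure on the sphere. On $\operatorname{diag}(1,t,t)$ we have $Q=2\int_0^1\sqrt{t^2+(1-t^2)\xi^2}\,d\xi$. Evaluating the integral gives the tight relation

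$$
Q\le1+(1-\mathcal N^6)\,\frac{\operatorname{artanh}(\mathcal N^3)}{\mathcal N^3},\tag{23}
$$

with the limiting values 2 at $\mathcal N=0$ and 1 at $\mathcal N=1$.

## VII. CONCLUSION

We have found the exact condition under which a three-qubit state can reach prescribed levels of negativity, first-order coherence, steering violation and CHSH violation. The slice states are optimal for all four resources together. For the nine quantities attached to individual qubits and pairs, mixing gives no advantage, and a single pure state maximizes all three negativities under any feasible coherence and steering requirements. At fixed negativity, one family of states is optimal for every correlation inequality with spin measurements. These results also supply valid mixed-state proofs of Eq. (1).

Two questions remain open. We do not know whether the pairwise CHSH violations can be added to the nine quantities in Theorem 3. Theorem 4 also does not cover Bell inequalities with marginal terms.
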